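\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\orb{\mathcal{O}}
\newcommand\torb{\tilde{\mathcal{O}}}
\newcommand\cE{\mathcal{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Properly convex radial ends]{A classification of properly convex radial ends without eigenvalue conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi showed that the holonomy of a properly convex radial end acts on a lens-cone exactly when it satisfies the uniform middle-eigenvalue condition. We classify the holonomies that act on a strictly convex cone, of lens or quasi-lens type, with no assumption on the eigenvalues or on the divisible link. The criterion is a system of linear inequalities on the cocycle part, chiefly the positivity of a Margulis invariant on twisted geodesic currents. Under the triangle condition, every properly convex radial end is of one of these two types. Finally, we show that every linear part with a closed surface of higher genus as link occurs at an end of a strongly irreducible properly convex $3$-orbifold with radial ends. So the middle-eigenvalue condition is not necessary for such an end, and it does not imply its uniform version.
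\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminary definitions.}

\subsubsection{Radial ends and tubular actions.}
We use the terminology of \cite{C1}. Let $\orb$ be a properly convex real projective $n$-orbifold, $n\ge2$. We identify the interior of its universal cover with a domain $\torb\subset\mathbb S^n$. An end is \emph{radial} if a lift of an end neighborhood is foliated by segments ending at a common vertex $v$. Such a lift determines a \emph{p-R-end} $\tilde E$, with fundamental group $\Gamma$. The directions from $v$ into $\torb$ form a convex domain $\Omega$, the \emph{link}, on which $\Gamma$ acts properly discontinuously and cocompactly. The end is \emph{properly convex} if $\Omega$ is.

Write $\bR^{n+1}=V\oplus\bR$ with $v=[(0,1)]$, and let $C\subset V$ be the open cone over $\Omega$. After division by its eigenvalue at $v$, the holonomy takes the form
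\begin{equation}\label{eq-h}
h(g)(x,t)=(\rho(g)x,\;t+b_g(x)),\qquad b_g\in V^*.
\end{equation}
We call $\rho$ the \emph{linear part} and $b$ the \emph{cocycle}, and write $gx$ for $\rho(g)x$. A \emph{tubular action} will mean any homomorphism \eqref{eq-h} such that $\rho(\Gamma)$ preserves the cone $C$ over a properly convex domain $\Omega$ and $\Gamma$ acts on $\Omega$ properly discontinuously and cocompactly.

Let $\lambda_1(g)\ge\dots\ge\lambda_n(g)$ be the moduli of the eigenvalues of $\rho(g)$. The \emph{middle-eigenvalue condition} asks that $\lambda_1(g)>1$ for all $g$ of infinite order. The \emph{uniform middle-eigenvalue condition} asks for $c>0$ with
\[
\log\lambda_1(g)\ge c\log(\lambda_1(g)/\lambda_n(g))\quad\text{for all }g\in\Gamma.
\]
The upper bound in the definition of \cite{C1} follows by applying this to $g^{-1}$.

\subsubsection{Lens-cones and quasi-lens cones.}
All functions on $C$ will be continuous and homogeneous of degree one. Such a function is \emph{equivariant} if $f(gx)=f(x)+b_g(x)$, and \emph{invariant} if $f(gx)=f(x)$. Using a partition of unity, fix a smooth equivariant $f_0$ and a smooth positive invariant $u$.

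The invariant properly convex open domains with vertex $v$ and link $\Omega$ are exactly the sets
\[
D_f=\{[(x,t)] : x\in C,\ t>f(x)\}
\]
with $f$ convex and equivariant. Indeed, such a domain meets the half-circle over $x$ in an interval that ends at $v$ and stays away from the antipode of $v$. We call $f$ \emph{strictly convex} if it is convex and is affine on no segment other than those on rays through the origin. If $f$ is also smooth, $D_f$ is a \emph{strictly convex cone}. Such a cone is
\begin{itemize}
\item a \emph{lens-cone} if there is a smooth strictly concave equivariant $f_+>f$, the lens being the region between the two graphs;
\item a \emph{quasi-lens cone} if $v$ is in the closure of the graph of $f$.
\end{itemize}
An end is of \emph{lens type} or of \emph{quasi-lens type} if $\torb$ contains such a cone.

\subsection{A classification of ends.}
Choi \cite{C1} proved that an admissible end group acts on a lens-cone if and only if it satisfies the uniform middle-eigenvalue condition. Under his triangle condition and strong irreducibility, the cone can be found inside $\torb$. He also treated quasi-lens ends under a weak eigenvalue condition, which is still uniform on each hyperbolic factor. His monograph \cite[\S5.3]{C2} removes admissibility from the lens theorems. Its preface lists dropping the lens and weak middle-eigenvalue conditions among the remaining problems. The unimodular case $|\det\rho|=1$, where the uniform condition is automatic, goes back to Mess \cite{Me}; see also \cite{NS,A}. Generalized cusps \cite{BCL} include radial ends with abelian groups that violate the condition.

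The closest work is that of Bobb and Farre \cite{BF2}. They take $\Omega$ strictly convex and $\rho$ on the boundary of the set where the uniform condition holds. They assume that $n=3$ or that an associated lamination is a multicurve. They then define an open cone of cocycles by linear inequalities and show that these cocycles preserve a properly convex domain. Outside the closure of this cone and of its negative, the limit set is the whole boundary of the tube.

We treat every divisible link and every linear part, in every dimension. This includes the open set of linear parts for which $v$ is the attracting fixed point of some element.

\subsection{Main results.}

\subsubsection{The definitions.}
The space
\[
X=\{(p,q)\in\partial C\times\partial C : p+q\in C\}
\]
is a cone over the unit tangent bundle of $\Omega$. Let $\cE$ be the space of continuous $\Gamma$-invariant functions on $X$ that are homogeneous of degree one, and set $(T_t\psi)(p,q)=\psi(p,e^{-t}q)$. A \emph{current} is a nonzero positive linear functional $\nu$ on $\cE$ with $\nu\circ T_t=\nu$ for all $t$. It is a geodesic current twisted by the tautological line bundle at the forward endpoint. For smooth equivariant $f$, the function $\beta_f(p,q)=\Hess f_{p+q}(p,p)$ lies in $\cE$. The \emph{Margulis invariant} of $\nu$ is
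\[
\alpha(\nu)=\nu(\beta_{f_0}).
\]
For example, suppose $gp=p$ and $gq=e^{-l}q$ with $(p,q)\in X$ and $l>0$. Then $\nu(\psi)=\int_0^l T_t\psi(p,q)\,dt$ is a current, and $\alpha(\nu)=b_g(p)$ is the off-diagonal entry of a Jordan block of $h(g)$.

Let $x\in C$. We call $p\in\partial C-\{0\}$ \emph{expanding}, respectively \emph{totally expanding}, if
\[
\int_1^\infty u(x+sp)\,\frac{ds}{s^2}<\infty,\qquad\text{respectively}\qquad\int_1^\infty u(x+sp)\,\frac{ds}{s}<\infty .
\]
At the attracting end of an axis of $g$, these conditions say that $\lambda_1(g)>1$ and that $\lambda_n(g)>1$. By Lemma \ref{lem-limit}, an expanding $p$ has a \emph{height} $\tau(p)=\lim_{s\to\infty} f_0(x+sp)/s$. A totally expanding $q$ has an \emph{asymptotic functional} $\xi_q\in V^*$ with $(f_0-\xi_q)(x+sq)\to0$. None of these notions depends on $x$, $u$ or $f_0$. The \emph{core} is the set of points $[\sum_i(p_i,\tau(p_i))]$, over all finite families of expanding $p_i$ with $\sum_i p_i\in C$.

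\begin{definition}
A tubular action is \emph{positive} if the following hold.
\begin{itemize}
\item[(P1)] $\alpha(\nu)>0$ for every current $\nu$.
\item[(P2)] $\xi_q(\sum p_i)<\sum\tau(p_i)$ whenever $q$ is totally expanding, the $p_i$ are expanding and $\sum p_i\in C$.
\end{itemize}
\end{definition}

The currents and the expanding points depend only on $\rho$. The inequalities are linear in $[b]\in H^1(\Gamma,V^*)$.

\subsubsection{Main results.}

\begin{theorem}[Cone holonomy]\label{thm-hol}
Let $h$ be a tubular action.
\begin{itemize}
\item[(i)] $h$ acts on a strictly convex cone if and only if $h$ is positive.
\item[(ii)] If the uniform middle-eigenvalue condition holds, then there are no currents and no totally expanding points, and every invariant strictly convex cone is a lens-cone. If it fails, every such cone is a quasi-lens cone.
\item[(iii)] {\rm(P1)} implies {\rm(P2)} if $\Omega$ is strictly convex, or if $\lambda_1(g)\ge1$ for all $g$.
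\end{itemize}
\end{theorem}

Choi's lens theorem is thus the case in which there are no inequalities to check.

A \emph{triangle at $v$} is a triangle with vertex $v$ whose interior lies in $\torb$ and whose boundary lies in $\partial\torb$. The triangle condition excludes these \cite[\S4.2]{C1}.

\begin{theorem}[Actual cones]\label{thm-act}
Let $\tilde E$ be any properly convex p-R-end of a properly convex real projective orbifold.
\begin{itemize}
\item[(i)] $\tilde E$ is of lens or quasi-lens type if and only if its holonomy is positive and its core lies in $\torb$.
\item[(ii)] If there is no triangle at $v$, then $\tilde E$ is of lens or quasi-lens type. An end of lens type has no triangle at $v$.
\end{itemize}
\end{theorem}

\subsubsection{Examples.}
Neither (P2) nor the hypothesis on triangles can be omitted (Examples \ref{ex-P2} and \ref{ex-tri}). One might hope that the non-strict versions of (P1) and (P2) characterize the actions that preserve some properly convex $D_f$. This is false (Proposition \ref{prop-front}). For that weaker property our only exact criterion is the growth bound of Proposition \ref{prop-growth}. We do not treat links that are not properly convex.

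\subsection{Applications.}

\begin{theorem}\label{thm-real}
Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least two. Let $\rho:\Gamma\to\mathsf{GL}(3,\bR)$ be the linear part of any tubular action. Then $\rho$ is the linear part of a lens or quasi-lens end of a strongly tame properly convex $3$-orbifold without boundary, whose ends are all radial and whose holonomy is strongly irreducible.

In particular, some such ends satisfy the middle-eigenvalue condition but not the uniform one. For others, $v$ is the attracting fixed point of an element of $\Gamma$.
\end{theorem}

This answers the question, left open in \cite[\S4.1]{C1}, whether the two eigenvalue conditions agree. Together with the result of Bobb and Farre quoted above, it also shows that their cone is nonempty for orientable surfaces. They leave this open beyond small multicurves.

\subsection{Outline.}
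Section \ref{sec-prel} contains estimates, and Section \ref{sec-end} two operations on convex functions. In Section \ref{sec-char} we prove Theorem \ref{thm-hol}(i). Positivity on currents is modelled on Goldman, Labourie and Margulis \cite{GLM}, and the Hahn--Banach argument on Sullivan \cite{Su}. These give convexity along each line separately. The main step is to pass from there to one function that is strictly convex in all directions; no hyperbolicity is used. Section \ref{sec-prop} completes Theorems \ref{thm-hol} and \ref{thm-act}. Section \ref{sec-surf} proves Theorem \ref{thm-real}, and Section \ref{sec-ex} contains the examples.

\section{Preliminaries}\label{sec-prel}

The letters $K$ and $c$ denote positive constants that may change from line to line. Fix $o\in C$ and a Euclidean norm $|\cdot|$ on $V$. Write $x\le y$ if $y-x\in\overline C$. For $x\in C$ put $\|y\|_x=\inf\{r>0:-rx\le y\le rx\}$. The Hilbert distance is $d(x,y)=\log(\|x\|_y\|y\|_x)$. Since $-Ko\le y\le Ko$ for all unit vectors $y$,
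\begin{equation}\label{eq-norm}
\|\rho(g)\|\asymp|go|,\qquad e^{d(o,go)}\asymp\|\rho(g)\|\,\|\rho(g)^{-1}\|.
\end{equation}

A \emph{line} is a set $\{p+sq:s>0\}$ with $(p,q)\in X$. On it $d(p+q,p+sq)=|\log s|$. A \emph{ray towards $q$} is a set $\{x+sq:s\ge0\}$ with $x\in C$ and $q\in\partial C-\{0\}$. A function is \emph{flat} on a line or ray if it is affine there. The set
\[
Y=\{(p,q)\in X:p+q=o\}
\]
is compact. Every point of $C$ is a positive multiple of some $p+sq$ with $(p,q)\in Y$ and $s\ge1$, and then $|p+sq|\asymp s$.

The group $\Gamma\times\bR_+$ acts cocompactly on $C$ and on $X$. Hence any two equivariant functions differ by at most $Ku$, and
\begin{gather}
u(x)\le K_R\,u(y)\quad\text{if } R^{-1}y\le x\le Ry,\label{eq-har}\\
|\Hess (f_0)_x(y,z)|\le Ku(x)\|y\|_x\|z\|_x.\label{eq-hess}
\end{gather}
We regard $u$ as the element $u(p+q)$ of $\cE$. With the norm $\sup|\psi|/u$, the space $\cE$ is a Banach space and $T_t$ is a strongly continuous group. Positive functionals on $\cE$ are continuous.

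Homogeneity gives $\Hess f_{p+q}(p+q,\cdot)=0$. Therefore
\begin{equation}\label{eq-beta}
\beta_f(p,q)=\beta_f(q,p),\qquad \frac{d}{dt}\,df_{p+e^{-t}q}(p)=T_t\beta_f(p,q).
\end{equation}
If $\eta$ is smooth and invariant, then $\psi(p,q)=d\eta_{p+q}(p)$ lies in $\cE$ and $\int_0^1T_t\beta_\eta\,dt=T_1\psi-\psi$. So every current vanishes on $\beta_\eta$, and $\alpha$ does not depend on $f_0$.

\begin{lemma}\label{lem-limit}
Let $f$ be equivariant and $x\in C$.
\begin{itemize}
\item[(a)] If $p$ is expanding, then $f(x+sp)/s$ and $(df_0)_{x+sp}(p)$ converge to a number $\tau(p)$ independent of $f$ and $x$.
\item[(b)] If $q$ is totally expanding, then $(df_0)_{x+sq}$ converges to some $\xi_q\in V^*$ independent of $x$, and $(f-\xi_q)(x+sq)\to0$.
\item[(c)] If $f$ is convex, then $\xi_q\le f$ for $q$ totally expanding, and $f(\sum p_i)\le\sum\tau(p_i)$ for $p_i$ expanding with $\sum p_i\in C$. Both inequalities are strict if $f$ is strictly convex.
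\end{itemize}
\end{lemma}

\begin{proof}
Put $x_s=x+sp$ and $L_s=(df_0)_{x_s}$, with $p=q$ in case (b). We have $\|p\|_{x_s}\le1/s$ and $\|y\|_{x_s}\le\|y\|_x$. By \eqref{eq-har}, $u(x_s)/s\to0$ in case (a) and $u(x_s)\to0$ in case (b). By \eqref{eq-hess},
\[
|\tfrac{d}{ds}L_s(p)|\le Ku(x_s)/s^2,\qquad|\tfrac{d}{ds}L_s(y)|\le Ku(x_s)\|y\|_x/s .
\]
So the stated derivatives converge, and so does $f_0(x_s)/s$. By \eqref{eq-hess} again, changing $x$ changes $L_s(p)$ by $O(u(x_s)/s)$ and $L_s$ by $O(u(x_s))$. Replacing $f_0$ by $f$ changes its value by $O(u(x_s))$. In case (b), Euler's identity gives
\[
(f_0-\xi_q)(x_s)=(L_s-\xi_q)(x)+s(L_s-\xi_q)(q).
\]
The last term is bounded by $K\int_s^\infty u(x_r)\,dr/r$, which tends to $0$.

For (c), the convex function $(f-\xi_q)(x+sq)$ tends to $0$, so it is nonnegative. The convex function $f(x+sp)-s\tau(p)$ is $o(s)$, so it is nonincreasing. For $x=\sum p_i$, adding the $p_i$ one at a time gives
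\[
2f(x)=f\bigl(x+\textstyle\sum p_i\bigr)\le f(x)+\sum\tau(p_i).
\]
If $f$ is strictly convex, these functions of $s$ are strictly decreasing.
\end{proof}

\section{The end theory: convex equivariant functions}\label{sec-end}

\subsection{Envelopes.}
Let $F$ be equivariant with $F\ge-K|\cdot|$. Equivalently, $F$ has a linear minorant on $C$. The supremum $\env F$ of its linear minorants is convex and equivariant. By Carath\'eodory's theorem \cite[\S17]{R},
\begin{equation}\label{eq-env}
\env F(x)=\inf\Bigl\{\sum_{i=0}^{n}F(x_i): x_i\in C,\ \sum x_i=x\Bigr\}.
\end{equation}

\begin{proposition}\label{prop-growth}
Let $B\subset C$ be compact with $\Gamma\bR_+B=C$. A convex equivariant function exists if and only if, for some $K$, we have $b_g(x)\ge-K(1+|gx|)$ for all $g\in\Gamma$ and $x\in B$.
\end{proposition}

\begin{proof}
A convex equivariant $f$ has a linear minorant, and $b_g(x)=f(gx)-f(x)$. Conversely, the bound gives $f_0+K'u\ge-K|\cdot|$ for large $K'$, and we take the envelope.
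\end{proof}

\subsection{Rounding.}
The next lemma adapts a standard construction with caps; compare \cite{CLT}.

\begin{lemma}\label{lem-round}
Let $f$ be convex, equivariant and flat on no line. Then there is a smooth equivariant $f'>f$ with $\beta_{f'}>0$; in particular $f'$ is strictly convex. There is also a convex equivariant function that is piecewise linear, with locally finite compact faces in $\Omega$.
\end{lemma}

\begin{proof}
First, $f$ is flat on no ray. Otherwise it is affine on some $\{p+sq:s\ge1\}$. Translates of $(p,kq)$ by $\Gamma\times\bR_+$ subconverge in $X$ as $k\to\infty$, and the limit defines a flat line.

Let $\xi$ be a supporting functional of $f$ at $x$. The convex set $\{f=\xi\}$ contains no ray, so its image in $\Omega$ is compact. Let $B\subset\Omega$ be a compact neighborhood of this image. For small $\delta>0$, the function $\phi=\xi+\delta|\cdot|$ satisfies $\phi(x)>f(x)$, and $\phi<f$ over $\partial B$. Its Hessian is positive definite transversally to the radial direction.

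Choose finitely many such pairs, and take their translates $(gB,(\phi+b_g)\circ g^{-1})$. For a suitable choice we get a locally finite family $(B_i,\phi_i)$ and $\kappa>0$ such that:
\begin{itemize}
\item $\phi_i<f-2\kappa u$ over $\partial B_i$;
\item every point lies over some $B_i$ and satisfies $\phi_i>f+2\kappa u$;
\item $\phi_i+\theta u$ has transversally positive definite Hessian over $B_i$ for $|\theta|\le\kappa$.
\end{itemize}
Let $\theta_i$ be independent random variables with a common smooth density supported in $[-\kappa,\kappa]$. Put
\[
f'(x)=\mathbb E\,\max\{\phi_i(x)+\theta_iu(x):[x]\in B_i\}.
\]
This is equivariant and exceeds $f$. The index $i$ never attains the maximum near $\partial B_i$, so locally the maximum is over a fixed finite set of indices. Thus $f'/u$ is locally a smooth convolution of the maximum function, evaluated at the $\phi_i/u$. In an affine chart the maxima are locally uniformly convex, with a constant independent of the $\theta_i$. Hence so is $f'$.

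For the last statement, replace $|\cdot|$ by a linear functional positive on $\overline C-\{0\}$, and take all $\theta_i=0$. The face on which the maximum equals $\phi_i$ lies in the convex set $\{\phi_i>f\}$, and hence over $B_i$.
\end{proof}

\section{The characterization of positive representations}\label{sec-char}

Lemmas \ref{lem-HB}--\ref{lem-lower} assume (P1).

\subsection{Convexity along lines.}

\begin{lemma}\label{lem-HB}
There are $\eps,K_0>0$ such that each $(p,q)\in X$ admits a $C^2$ function $\Phi$ on $(0,\infty)$ with
\[
|\Phi(s)-f_0(p+sq)|\le K_0u(p+sq),\qquad s^2\Phi''(s)\ge\eps\,u(p+sq).
\]
\end{lemma}

\begin{proof}
Let $A$ be the generator of $T_t$, and write $\beta=\beta_{f_0}$. We claim that $\beta+(A+A^2)\eta>0$ for some $\eta$ in the domain of $A^2$. If not, the Hahn--Banach theorem gives a nonzero positive functional $\mu$ that vanishes on the range of $A+A^2$ and has $\mu(\beta)\le0$.

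For $\psi$ in the dense domain of $A^2$, the function $y(t)=\mu(T_t\psi)$ satisfies $y''+y'=0$. Hence
\[
\mu\circ T_t=\nu_1+e^{-t}\nu_2,
\]
where $\nu_1,\nu_2$ are linear combinations of $\mu$ and $\mu\circ T_1$. Letting $t\to\pm\infty$ shows that both are positive, with $\nu_1\circ T_t=\nu_1$ and $\nu_2\circ T_t=e^{-t}\nu_2$.

Let $\sigma(p,q)=(q,p)$. Homogeneity gives $T_t(\psi\circ\sigma)=e^{-t}(T_{-t}\psi)\circ\sigma$. So $\nu_2'(\psi)=\nu_2(\psi\circ\sigma)$ is $T_t$-invariant. Each of $\nu_1,\nu_2'$ is thus a current or zero, and they are not both zero. Since $\beta\circ\sigma=\beta$, (P1) gives $\mu(\beta)=\nu_1(\beta)+\nu_2'(\beta)>0$. This contradiction proves the claim.

By cocompactness $\beta+(A+A^2)\eta\ge\eps u$. Put $\Phi(s)=f_0(p+sq)+\eta(p,sq)$. Under $s=e^{-t}$ the operator $A+A^2$ becomes $s^2\partial_s^2$. So $s^2\Phi''(s)$ is the value of $\beta+(A+A^2)\eta$ at $(p,sq)$.
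\end{proof}

\begin{lemma}\label{lem-conseq}
\begin{itemize}
\item[(a)] A convex equivariant function exists.
\item[(b)] Suppose that $x_k\in C$ converges to $z\in\partial C-\{0\}$. If $u(x_k)$ and $f(x_k)$ are bounded above for some equivariant $f$, then $z$ is expanding.
\item[(c)] If an equivariant $f$ is flat on a ray towards $q$, and $u$ is bounded on this ray, then $q$ is totally expanding.
\end{itemize}
\end{lemma}

\begin{proof}
For $(p,q)\in Y$, the values $\Phi(1/2)$ and $\Phi(1)$ are uniformly bounded. By convexity $\Phi'(1)\ge-K$. Taylor's formula gives, for $s\ge1$,
\begin{equation}\label{eq-key}
(f_0+K_0u)(p+sq)\ge-Ks+\eps\int_1^s(s-r)\,u(p+rq)\,\frac{dr}{r^2}.
\end{equation}
So $f_0+K_0u\ge-K|\cdot|$, and its envelope proves (a).

For (b), write $x_k=c_k(p_k+s_kq_k)$ with $(p_k,q_k)\in Y$. Then $s_k\to\infty$. Along a subsequence, $(p_k,q_k)\to(p,q)$, $c_ks_k\to c>0$ and $z=cq$. Divide \eqref{eq-key} by $s_k$. The left side is bounded above, so Fatou's lemma gives $\int_1^\infty u(p+rq)\,dr/r^2<\infty$.

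For (c), write the ray as $\{p+sq:s\ge1\}$, rescaling $q$. The function $G(s)=\Phi(s)-f(p+sq)$ is convex and bounded on $[1,\infty)$. Hence $\int_1^\infty(s-1)G''(s)\,ds<\infty$. Since $G''=\Phi''$, the claim follows.
\end{proof}

\subsection{Raising and lowering a convex function.}

\begin{lemma}\label{lem-raise}
Let $f$ be convex and equivariant, and suppose $\env(f+u)(x)=f(x)$. Then $x=\sum p_i$, where the $p_i$ are expanding and $f(x)=\sum\tau(p_i)$.
\end{lemma}

\begin{proof}
Let $\xi$ support $f$ at $x$, and put $\phi=f-\xi\ge0$. By \eqref{eq-env} there are decompositions $x=\sum_ix_i^k$ with $\phi(x_i^k)\to0$ and $u(x_i^k)\to0$. Since $0\le x_i^k\le x$, we may assume $x_i^k\to p_i$. Discard the zero limits. The others lie in $\partial C$ because $u(x_i^k)\to0$. They are expanding by Lemma \ref{lem-conseq}(b).

By sublinearity, $\phi(x+sx_i^k)\le s\phi(x_i^k)\to0$. So $f=\xi$ on the ray from $x$ towards $p_i$, and $\tau(p_i)=\xi(p_i)$. Now sum over $i$.
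\end{proof}

\begin{lemma}\label{lem-lower}
Let $f$ be convex, equivariant and flat on no ray towards a totally expanding point. Then $f-\delta u$ has a linear minorant for some $\delta>0$.
\end{lemma}

\begin{proof}
Choose a linear $\xi$ with $\phi=f-\xi\ge|\cdot|$ on $C$. It suffices to bound $u/\phi$. Suppose it is unbounded. Let $N_k$ be its maximum on the Hilbert ball of radius $k$ about $o$, attained at $x_k=p_k+s_kq_k$ with $(p_k,q_k)\in Y$. Then $N_k\to\infty$ and $s_k\to\infty$.

The segment $I_k=\{x_k+rp_k:0\le r\le s_k-1\}$ joins $x_k$ to $s_ko$ and lies over that ball. We have $\phi(s_ko)\le K|x_k|\le K\phi(x_k)$. Convexity of $\phi$ and the definition of $N_k$ now give, on $I_k$,
\[
0\le\phi\le K\phi(x_k)=Ku(x_k)/N_k,\qquad u\le N_k\phi\le Ku(x_k).
\]
Divide the pair $(s_kq_k,p_k)\in X$ by $u(x_k)$ and translate it by $\Gamma$, so that a subsequence converges to some $(q',p')\in X$. The images of $I_k$ converge to the ray from $q'+p'$ towards $p'$. On the image of $I_k$, we have $u\le K$, and $f$ is within $K/N_k$ of an affine function. So on the limit ray $u$ is bounded and $f$ is flat. By Lemma \ref{lem-conseq}(c), $p'$ is totally expanding, a contradiction.
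\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hol}{\rm(i)}]
Suppose $f$ is strictly convex and equivariant. Lemma \ref{lem-round} gives $f'$ with $\beta_{f'}>0$, which proves (P1). Lemma \ref{lem-limit}(c) proves (P2).

Conversely, let $h$ be positive. Take a convex equivariant $f_1$ from Lemma \ref{lem-conseq}(a), and put
\[
f_2=\env(f_1+u),\qquad f=(f_1+f_2)/2 .
\]
Suppose $f$ is flat on the ray from $x$ towards a totally expanding $q$. Then $f_1$ and $f_2$ are flat there too. By Lemma \ref{lem-limit}(b), both equal $\xi_q$ on the ray. Lemma \ref{lem-raise}, applied to $f_1$, gives $x=\sum p_i$ with $\xi_q(x)=\sum\tau(p_i)$. This contradicts (P2).

By Lemma \ref{lem-lower} we may therefore form $f_3=\env(f-\delta u)$. It satisfies
\[
\delta u\le f-f_3\le Ku.
\]
Suppose $(f+f_3)/2$ is flat on a line $\{p+sq\}$. Then $f$ and $f_3$ are flat there. So $(f-f_3)(p+sq)=a+a's$, with $a,a'\ge0$ not both zero. Exchanging $p$ and $q$ if necessary, we may assume $a'>0$. Then $u(p+sq)\asymp s$ for $s\ge1$. The upper bound and Lemma \ref{lem-conseq}(b), applied to $f$ and $x_k=q+p/k$, show that $q$ is expanding. The lower bound shows that it is not.

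Thus $(f+f_3)/2$ is flat on no line, and Lemma \ref{lem-round} finishes the proof.
\end{proof}

\section{The properties of lens and quasi-lens ends}\label{sec-prop}

\subsection{The eigenvalue conditions.}

\begin{proof}[Proof of Theorem \ref{thm-hol}{\rm(iii)}]
Let $q$ be totally expanding, so that $u(o+kq)\to0$. By cocompactness there are $g_k$ with $g_k(o+kq)\to0$. Then $g_ko\to0$, and $\|\rho(g_k)\|\to0$ by \eqref{eq-norm}. So there is no such $q$ if $\lambda_1\ge1$ on $\Gamma$.

Now let $\Omega$ be strictly convex and $p$ expanding. If $p$ is a multiple of $q$, then $\tau(p)=\xi_q(p)$. Otherwise $(p,q)\in X$, and
\[
\nu(\psi)=\int_0^\infty\psi(p,sq)\,\frac{ds}{s}
\]
converges: at $\infty$ because $q$ is totally expanding, and at $0$ because $p$ is expanding. It defines a current. By \eqref{eq-beta} and Lemma \ref{lem-limit}, $\alpha(\nu)=\tau(p)-\xi_q(p)$. If $\sum p_i\in C$, some $p_i$ is not a multiple of $q$. So (P1) implies (P2).
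\end{proof}

\begin{lemma}\label{lem-umec}
The uniform middle-eigenvalue condition holds if and only if there are $K,c>0$ with
\begin{equation}\label{eq-decay}
u(p+sq)\le Ks^{1-c}u(p+q)\quad\text{for all }(p,q)\in X,\ s\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By cocompactness, \eqref{eq-decay} is equivalent to $u(x)\le K|x|e^{-c\,d(o,x)}$ on $C$. By \eqref{eq-norm}, this is equivalent to
\begin{equation}\label{eq-gap}
K\|\rho(g)\|\ge(\|\rho(g)\|\,\|\rho(g)^{-1}\|)^{c}\quad\text{for all }g.
\end{equation}
Applying \eqref{eq-gap} to powers of $g$ gives the uniform condition.

Conversely, assume that condition with a constant $c<1$, and put $\chi=|\det\rho(g)|^{1/n}\ge\lambda_n$. Then $\|\rho(g)\|^{1-c}\ge\lambda_1^{1-c}\ge\chi^{-c}$. Therefore
\[
\|\rho(g)\|\ge(\|\rho(g)\|/\chi)^c\ge(\|\rho(g)\|\,\|\rho(g)^{-1}\|)^{c/n},
\]
where the last step uses that $\chi^n$ is the product of the singular values.
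\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hol}{\rm(ii)}]
Assume the uniform condition. By \eqref{eq-decay}, $T_tu\le Ke^{-ct}u$ for $t\ge0$, so there are no currents. Since $\lambda_1\ge1$, there are no totally expanding points. Part (i), applied to the zero cocycle, and Lemma \ref{lem-round} give a smooth invariant $\eta$ with $\beta_\eta>0$. By \eqref{eq-decay} every boundary point is expanding, and its height for the zero cocycle is $0$. So $\eta<0$ by Lemma \ref{lem-limit}(c). If $D_f$ is a strictly convex cone, then $f_+=f-N\eta$ exceeds $f$ and is strictly concave for large $N$. Thus $D_f$ is a lens-cone.

Now let $D_f$ be a strictly convex cone that is not a quasi-lens cone. This means that $f\le K|\cdot|$. The second difference
\[
m(p,q)=f(p+2q)-3f(p+q)+2f(p+q/2)
\]
lies in $\cE$. The number $2^{-j}m(p,2^jq)$ is the slope of $s\mapsto f(p+sq)$ on $[2^j,2^{j+1}]$ minus its slope on $[2^{j-1},2^j]$. For $p+q$ in a compact set, the slopes with $j\ge0$ are uniformly bounded. Telescoping and using invariance, we get
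\begin{equation}\label{eq-tel}
\sum_{j\ge0}2^{-j}m(p,2^jq)\le Ku(p+q)\quad\text{on }X .
\end{equation}
Strict convexity gives $m\ge cu$. Put $w_j=2^{-j}u(p+2^jq)$. Applying \eqref{eq-tel} at $(p,2^kq)$ gives $\sum_{j\ge k}w_j\le Kw_k$ for all $k$. So these tails decay geometrically, at a uniform rate. With \eqref{eq-har} this gives \eqref{eq-decay}, and hence the uniform condition.
\end{proof}

\subsection{The cones inside $\torb$.}

\begin{proof}[Proof of Theorem \ref{thm-act}]
Write $\torb=D_f$. The end is of lens or quasi-lens type exactly when there is a smooth strictly convex equivariant $f'\ge f$.

(i) If $f'$ exists, then $h$ is positive, and the core lies in $D_{f'}$ by Lemma \ref{lem-limit}(c). Conversely, assume both conditions. By Lemma \ref{lem-raise}, $f_1=\env(f+u)$ exceeds $f$ everywhere. So $f_1\ge f+\delta u$ for some $\delta>0$. Take a strictly convex equivariant $f_2$ from Theorem \ref{thm-hol}. For small $\theta>0$, the strictly convex function $(1-\theta)f_1+\theta f_2$ exceeds $f$. Now apply Lemma \ref{lem-round}.

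(ii) The triangles at $v$ are the cones from $v$ over the lines on which $f$ is flat. If there are none, Lemma \ref{lem-round} gives $f'$. For an end of lens type, the uniform condition holds and all boundary points are expanding. A flat line $\{p+sq\}$ would give $f(p+q)=\tau(p)+\tau(q)$, and so a point of the core outside $\torb$. This contradicts (i).
\end{proof}

\section{Application: ends whose link is a surface}\label{sec-surf}

Let $\Gamma$ and $\rho$ be as in Theorem \ref{thm-real}. We use the following facts \cite{Go,Be}. The domain $\Omega$ is strictly convex with $C^1$ boundary, on which $\Gamma$ acts minimally. Each $g\ne1$ has three distinct positive eigenvalues. The pairs $(g^+,g^-)$ of attracting and repelling points are dense in $\partial\Omega\times\partial\Omega$. Finite-index subgroups act irreducibly on $V$.

\subsection{Bending.}
The construction below is bending with twisted weights, in the spirit of \cite{Me,BF1}.

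\begin{proposition}\label{prop-bend}
There is a positive tubular action with linear part $\rho$ and $[b]\ne0$.
\end{proposition}

\begin{proof}
Let $\ell$ be a line, and let $\xi\ne0$ be a functional vanishing on it. Call $\ell$ \emph{summable} if, for each compact $B\subset\Omega$, the elements of the set $\{\xi\circ g:g\in\Gamma\}$ whose kernels meet $B$ have summable norms.

Summable lines are dense. If $\lambda_2\equiv1$, the axis of every $g\ne1$ is summable, since its stabilizer fixes $\xi$ and its translates are locally finite. Otherwise some $a\in\Gamma$ has $\lambda_2(a)<1$. Let $\ell$ join $g_1a^+$ to $g_2a^+$. It stays at bounded distance from the points $g_ja^ko$, $k\ge0$. So if the kernel of $\xi\circ g$ meets $B$, then $g=g_ja^kg'$ with $g'$ in a finite set. Since $\xi\circ g_j$ kills $a^+$, we get $\|\xi\circ g\|\le K\lambda_2(a)^k$. Thus $\ell$ is summable.

Crossing transversally is an open condition, and $X$ is cocompact. So there are finitely many orbits of summable lines such that every line crosses one of them. Let $\Xi$ be the union of the corresponding orbits of functionals. Move $o$ off their kernels and put
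\begin{equation}\label{eq-bend}
f(x)=\sum_{\xi\in\Xi}\bigl(|\xi(x)|-\sgn(\xi(o))\,\xi(x)\bigr).
\end{equation}
Only kernels separating $x$ from $o$ contribute, so the sum converges locally uniformly. The function $f$ is convex and flat on no line. Moreover
\[
b_g=f\circ g-f=\sum_{\xi\in\Xi}\bigl(\sgn\xi(o)-\sgn\xi(g^{-1}o)\bigr)\xi
\]
is linear, and so defines a cocycle. Lemma \ref{lem-round} gives an equivariant $f'$ with $\beta_{f'}>0$.

This inequality persists when we add a small multiple of a smooth function equivariant for another cocycle. Since the Euler characteristic is negative, $H^1(\Gamma,V^*)\neq0$. So we can arrange $[b]\ne0$.
\end{proof}

\subsection{Closing up by reflections.}
We use the following case of Vinberg's theorem \cite[Theorems 1 and 2]{V}. Let $J$ be finite, and let the functionals $\omega_j$, $j\in J$, define the facets of a cone $P_J=\{\omega_j\le0\}$ with nonempty interior. Let $z_j$ be vectors with $\omega_j(z_j)=2$. Suppose that for $i\ne j$ the numbers $\omega_i(z_j)$ and $\omega_j(z_i)$ are both zero, or are both negative with product equal to $1$ or at least $4$. Then:
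\begin{itemize}
\item the reflections $r_j(y)=y-\omega_j(y)z_j$ generate a Coxeter group $W_J$;
\item $W_JP_J$ is convex, with strict fundamental domain $P_J$, and its interior consists of the points with finite stabilizer;
\item $\omega_j\le0$ on $wP_J$ whenever $r_jw$ is longer than $w$.
\end{itemize}

\begin{proof}[Proof of the first part of Theorem \ref{thm-real}]
Take $b$ from Proposition \ref{prop-bend}. By Lemma \ref{lem-round} there is a piecewise linear convex equivariant $f$ with compact faces. Choose equivariantly one interior point in each face. Lower $f$ slightly at these points and cone to the sides of the face. Then $f$ is still convex, and all its faces are triangles. Let $\xi_i$, $i\in I$, be its linear pieces. Put $\omega_i(x,t)=\xi_i(x)-t$ and $P=\{\omega_i\le0\text{ for all }i\}$.

\emph{The reflections.} Let $N(i)$ index the three faces adjacent to face $i$. The functionals $\omega_i$ and $\omega_k$, $k\in N(i)$, form a basis. Define $z_i$ by $\omega_i(z_i)=2$ and $\omega_k(z_i)=0$ for $k\in N(i)$.

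Let $j\notin N(i)\cup\{i\}$. Since $\omega_j\le0$ on face $i$, we can write
\[
\omega_j=\sum_{k\in N(i)}t_k\omega_k-s\,\omega_i
\]
with $t_k\ge0$ not all zero. Evaluating at an interior point of face $j$ shows that $s>0$. So $\omega_j(z_i)=-2s<0$. In particular, all off-diagonal values are nonpositive. Evaluating at $z_j$ now gives $2\le-s\,\omega_i(z_j)$, that is, $\omega_i(z_j)\omega_j(z_i)\ge4$. Hence Vinberg's theorem applies to every finite $J\subset I$.

\emph{The domain.} Let $W$ be generated by all the $r_i$, and put $\cT=WP$. The cone $P$ is a strict fundamental domain for $W$ in $\cT$, because $P\subset P_J$ for every $J$. Applying the theorem to $J\cup\{j\}$ gives
\begin{equation}\label{eq-wall}
\omega_j\le0\ \text{ on }W_JP\quad\text{for }j\notin J.
\end{equation}
Any $y,y'\in\cT$ lie in some $W_JP$. A point $y''$ between them has $wy''\in P_J$ for some $w\in W_J$. By \eqref{eq-wall} applied to $wy$ and $wy'$, in fact $wy''\in P$. So $\cT$ is convex.

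Next we show that $\cT$ lies over $\overline C$. The set $C'=\{x\in V:\sup_i\xi_i(x)<\infty\}$ is an invariant convex cone containing $C$. By \eqref{eq-wall} it contains the projection of $\cT$. Suppose $x\in C'-\overline C$. Choose $g$ such that the tangent plane to $C$ at $g^-$ strictly separates $x$ from $C$. The directions of $g^kx$ tend to $-g^+$. By minimality the closure of $C'$ contains $-\overline C$, so $C'=V$. Then $\{\xi_i\}$ is a bounded set invariant under the affine action $\xi\mapsto(\xi+b_g)\circ g^{-1}$. This action therefore has a fixed point, contrary to $[b]\ne0$.

The largest linear subspace in the closure of $\cT$ is thus contained in the line of $v$. It is $W$-invariant, and every $r_i$ moves that line. So the interior of $\cT$ defines a properly convex domain $\torb$, whose link at $v$ is $\Omega$.

\emph{The quotient.} The group $G=W\rtimes h(\Gamma)$ acts discretely on $\torb$. A point of $P$ over $C$ that is not a vertex of valence at least four has a finite stabilizer in $W$. It is surrounded by finitely many translates of $P$, so it lies in $\torb$. A vertex of valence at least four lies on two nonadjacent faces. It has an infinite stabilizer, so it is not in $\torb$.

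Hence $\orb=\torb/G$ is the product of the surface with $[0,\infty)$, with mirrors along the boundary and finitely many vertices removed. It is strongly tame and has no orbifold boundary. Each removed vertex gives a radial end, since $P$ is a cone near it. The remaining end has vertex $v$ and holonomy $h$. It is of lens or quasi-lens type by Lemma \ref{lem-round} applied to $f$.

\emph{Irreducibility.} The class $[b]$ stays nonzero on finite-index subgroups of $\Gamma$. So the line of $v$ is the only proper nonzero subspace that such a subgroup preserves. A reducible normal finite-index subgroup of $G$ would preserve this line, and also its image under $r_i$. This is impossible.
\end{proof}

\subsection{The two eigenvalue conditions.}\label{sub-stable}
Let $\rho_0:\Gamma\to\mathsf{SO}(2,1)$ uniformize a hyperbolic surface $\Sigma$, with length function $l$ and distance $d_{\mathbb H}$. For $\zeta\in H^1(\Sigma,\bR)$, the linear part $e^{-\zeta}\rho_0$ has $\log\lambda_1=l-\zeta$.

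The homology classes $[\mu]$ of the probability measures invariant under the geodesic flow form a symmetric convex body $\mathcal B\subset H_1(\Sigma,\bR)$. The classes $[g]/l(g)$ are dense in it \cite{Si}. Put
\[
\|\zeta\|=\max_{\mathcal B}\zeta=\sup_{g\ne1}\zeta(g)/l(g).
\]
The uniform condition says that $\|\zeta\|<1$.

If $\|\zeta\|=1$, then $F(x)=\inf_g(d_{\mathbb H}(x,go)+\zeta(g))$ is $1$-Lipschitz and satisfies $F\circ g=F+\zeta(g)$. Call a geodesic \emph{tight} if $F$ increases along it at unit speed. Then $\zeta([\mu])=1$ exactly when $\mu$ is supported on tight geodesics. Two tight geodesics cannot cross, since cutting the corner would violate the Lipschitz bound. These arguments are classical \cite{Ma}; classes with prescribed tight laminations are constructed in \cite{FLM}.

\begin{proof}[Proof of the second part of Theorem \ref{thm-real}]
Choose $[\mu]\in\partial\mathcal B$ having nonzero intersection number with every nonzero integral class. Choose $\zeta$ with $\zeta([\mu])=\|\zeta\|=1$. Suppose $\zeta(g)=l(g)$ for some $g\ne1$. Then $[g]\ne0$, and the axis of $g$ is tight. So the support of $\mu$ does not cross it, and $[\mu]\cdot[g]=0$, a contradiction.

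Thus $e^{-\zeta}\rho_0$ satisfies the middle-eigenvalue condition but not the uniform one. For $e^{-2\zeta}\rho_0$, some $g$ has $\lambda_1(g)<1$. Apply the first part to these two linear parts.
\end{proof}

\section{Examples: the sharpness of the results}\label{sec-ex}

\begin{example}[(P2) cannot be omitted]\label{ex-P2}
Let $C=\bR_+^3$ and $u=\prod x_i^{a_i}$ with $a=(-\frac15,\frac35,\frac35)$. Let $\Gamma$ be a lattice in the group of positive diagonal matrices preserving $u$, and let $b=0$. For $(p,q)\in X$ put $\theta_i=q_i/(p_i+q_i)$. One $\theta_i$ is $0$ and another is $1$. With $A$ the generator of $T_t$,
\[
A^2u/u=\Bigl(\sum a_i\theta_i\Bigr)^2+\sum a_i\theta_i(1-\theta_i).
\]
If $0<\theta_1<1$, this is at least $\frac4{25}-\frac1{20}$. If $\theta_2$ or $\theta_3$ lies in $(0,1)$, the second sum is positive. Otherwise the first sum is nonzero and the second vanishes. So $A^2u>0$. Currents vanish on the range of $A$, so there are none, and (P1) holds. But the first basis vector is totally expanding, the other two are expanding, and all heights and asymptotic functionals are zero. So (P2) fails.
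\end{example}

\begin{example}[The triangle condition cannot be omitted]\label{ex-tri}
On $\bR^4$ take
\begin{align*}
\omega_1&=-y_1-y_3+3y_4,& z_1&=(1,0,0,1),\\
\omega_2&=2y_2-6y_3,& z_2&=(0,1,0,0),\\
\omega_3&=-y_1-y_3-3y_4,& z_3&=(1,0,0,-1),\\
\omega_4&=-y_1-3y_2,& z_4&=(1,-1,0,0),\\
\omega_5&=-y_1-y_2+2y_3,& z_5&=(0,0,1,0).
\end{align*}
Vinberg's theorem applies; let $W$ be the reflection group. The polytope $Q=\{\omega_i\le0,\ y_3\ge0\}$ has the vertices
\[
v=(-1,3,1,0),\quad(3,-1,1,\pm\tfrac43),\quad(3,0,0,\pm1),\quad(3,-1,0,\pm1).
\]
All of them except $v$ have finite stabilizers.

If all $\omega_i(y)\le0$, induction on length shows that $wy-y$ is a nonnegative combination of the $z_i$. Hence $y_3(wy)\ge y_3(y)$. So $WQ$ is the intersection of Vinberg's convex cone with the half-spaces $\{y_3\circ w\ge0\}$, and it is convex. Its interior $\torb$ consists of the translates of $Q$ minus $v$ and the face $\{y_3=0\}$.

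The quotient has two ends. One is totally geodesic, with group $\langle r_1,r_2,r_3,r_4\rangle$ preserving $\{y_3=0\}$. The other is radial, with vertex $v$ and group $\langle r_1,r_2,r_3,r_5\rangle$. Both end orbifolds are quadrilaterals with angles $\frac\pi2,\frac\pi2,\frac\pi3,\frac\pi3$, and so are properly convex.

The vectors $z_1,z_2,z_3,z_5$ span $\bR^4$, so $[b]\ne0$ at $v$. Also $r_4$ moves $v$. As in Section \ref{sec-surf}, $W$ is strongly irreducible, and hence $\torb$ is properly convex. At $v$ we have $|\det\rho|=1$, so the uniform condition holds with $c=1/3$.

However, the face $\{\omega_2=0\}$ of $Q$ is a triangle with apex $v$ and base in $\{y_3=0\}$. Its translates under $\langle r_1,r_3\rangle$ fill a triangle at $v$. By Theorem \ref{thm-act}, this end is not of lens type.
\end{example}

\begin{proposition}\label{prop-front}
There is a tubular action of a surface group that is a limit of positive actions with the same linear part, but admits no convex equivariant function.
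\end{proposition}

\begin{proof}
We use the notation of Section \ref{sub-stable}.

\emph{The linear part.} Pinch a nonseparating simple closed geodesic $\gamma$ of $\Sigma$. Once $\gamma$ is short, there is a closed $1$-form $\omega$ with $|\omega|=\omega(\dot\gamma)=1$ on $\gamma$ and $|\omega|<1$ elsewhere. To get it, take the differential of the projection to $\gamma$ on the collar, and extend it over the thick part with norm $O(l(\gamma))$.

Let $\iota$ be the algebraic intersection number with $\gamma$. Put $\zeta=[\omega]+t_0\iota$, where $t_0\ge0$ is maximal subject to $\|\zeta\|=1$. Let $\rho=e^{-\zeta}\rho_0$. The geodesic $\gamma$ is tight. A measure with $\zeta([\mu])=1$ does not cross $\gamma$, so $\iota([\mu])=0$ and $\omega([\mu])=1$. Hence it is carried by $\gamma$.

The function $u_1(x)=e^{F([x])}\sqrt{-\langle x,x\rangle}$ is invariant, and $T_tu_1\le u_1$ for $t\ge0$. A current $\nu$ kills $u_1-T_tu_1$. So $\psi\mapsto\nu(u_1\psi)$ is a flow-invariant measure supported on tight geodesics. Thus the periodic current on $\gamma$ is the only current, up to scale.

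\emph{The cocycle.} Axes of elements of the commutator subgroup of $\pi_1(\Sigma-\gamma)$ are summable, because $\zeta$ vanishes on these elements. Add the functions \eqref{eq-bend} for all these axes, with rapidly decreasing positive weights. We obtain a convex function $f$, equivariant for some cocycle $b$, and flat on the lifts of $\gamma$. Any other line separates the limit set of some conjugate of $\pi_1(\Sigma-\gamma)$. So it crosses a translate of one of these axes, and is not flat.

Flatness on $\gamma$ gives $\alpha=0$ for $b$. Let $b'$ be a positive cocycle from Proposition \ref{prop-bend}. Then $-b+\eps b'$ is positive for all $\eps>0$, by Theorem \ref{thm-hol}(iii).

\emph{The contradiction.} Suppose $f_1$ is convex and equivariant for $-b$. Then $f+f_1\le Ku$. Also $u\le K|\cdot|$ by \eqref{eq-norm}, since $\lambda_1\ge1$. So $f\le K|\cdot|$, and the second difference $m\ge0$ of $f$ satisfies \eqref{eq-tel}.

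Let $\{p+sq\}$ be the axis of an element $g$ that crosses $\gamma$ exactly $N\ge1$ times per period, with $q$ attracting. Put
\[
w_j=2^{-j}u(p+2^jq),\qquad m_j=(m/u)(p,2^jq),\qquad S_k=\sum_{j\ge k}m_jw_j .
\]
By \eqref{eq-tel}, $S_k\le Kw_k$. Hence $S_{k+1}\le e^{-m_k/K}S_k$.

Each crossing is followed by an exit from the collar of $\gamma$, and these exits are a definite distance apart. The tangent vectors along the boundary of the collar form a compact set, and none is tangent to a flat line. So near each exit, a bounded number of the $m_j$ have sum at least $c$. Therefore $S$ decays at least like $e^{-cNk}$ over $k$ periods, with $c$ independent of $g$.

On the other hand, $w$ decays like $\lambda_1(g)^{-k}$ over $k$ periods, and $S_j\ge c\,w_j$ for some $j$ near each exit. It follows that
\[
l(g)-\zeta(g)=\log\lambda_1(g)\ge cN\ge c\,\iota(g).
\]
The resulting inequality $l(g)-\zeta(g)\ge c\,\iota(g)$ also holds when $N=0$. So $\|\zeta+c\iota\|=1$, contradicting the maximality of $t_0$.
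\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Ablondi, `Affine deformations of divisible convex cones and affine spacetimes', arXiv:2506.12172.

\bibitem{BCL} S. Ballas, D. Cooper and A. Leitner, `Generalized cusps in real projective manifolds: classification', \emph{J. Topol.} 13 (2020), 1455--1496.

\bibitem{Be} Y. Benoist, `Convexes divisibles I', \emph{Algebraic groups and arithmetic} (Tata Inst. Fund. Res., Mumbai, 2004), 339--374.

\bibitem{BF1} M. Bobb and J. Farre, `Affine laminations and coaffine representations', arXiv:2404.14284.

\bibitem{BF2} M. Bobb and J. Farre, `Boundary of Anosov coaffine representations', arXiv:2610.14897.

\bibitem{C1} S. Choi, `A classification of ends of properly convex real projective orbifolds II: Properly convex radial ends and totally geodesic ends', arXiv:1501.00352.

\bibitem{C2} S. Choi, \emph{Real projective orbifolds with ends and their deformation theory}, arXiv:2503.00438.

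\bibitem{CLT} D. Cooper, D. Long and S. Tillmann, `Deforming convex projective manifolds', \emph{Geom. Topol.} 22 (2018), 1349--1404.

\bibitem{FLM} J. Farre, O. Landesberg and Y. Minsky, `Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps', arXiv:2306.14296.

\bibitem{Go} W. Goldman, `Convex real projective structures on compact surfaces', \emph{J. Differential Geom.} 31 (1990), 791--845.

\bibitem{GLM} W. Goldman, F. Labourie and G. Margulis, `Proper affine actions and geodesic flows of hyperbolic surfaces', \emph{Ann. of Math.} 170 (2009), 1051--1083.

\bibitem{Ma} J. Mather, `Action minimizing invariant measures for positive definite Lagrangian systems', \emph{Math. Z.} 207 (1991), 169--207.

\bibitem{Me} G. Mess, `Lorentz spacetimes of constant curvature', \emph{Geom. Dedicata} 126 (2007), 3--45.

\bibitem{NS} X. Nie and A. Seppi, `Affine deformations of quasi-divisible convex cones', arXiv:2009.12311.

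\bibitem{R} R. T. Rockafellar, \emph{Convex analysis} (Princeton University Press, 1970).

\bibitem{Si} K. Sigmund, `On the space of invariant measures for hyperbolic flows', \emph{Amer. J. Math.} 94 (1972), 31--37.

\bibitem{Su} D. Sullivan, `Cycles for the dynamical study of foliated manifolds and complex manifolds', \emph{Invent. Math.} 36 (1976), 225--255.

\bibitem{V} \`E. B. Vinberg, `Discrete linear groups generated by reflections', \emph{Math. USSR Izv.} 5 (1971), 1083--1119.

\end{thebibliography}
\end{document}
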